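\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{main}{Main Theorem}
\newcommand{\LD}{\mathsf{LD}^{\rm meas}_\kappa}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\of}{\subseteq}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\seq}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\val}{val}

\title{Anticipating ordinals without anticipating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Laver function for a measurable cardinal $\kappa$ is a function $\ell$ such that every element of $H(\kappa^+)$ equals $j(\ell)(\kappa)$ for some normal ultrapower embedding $j$. Hamkins asked whether there must be one if some function anticipates in this way every ordinal below $2^\kappa$. I show that there need not be. In a forcing extension of $L[U]$, the values $j(f)(\kappa)$ of a single function $f$ put the normal measures on $\kappa$ in bijection with $2^\kappa=\kappa^+$, and yet $\kappa$ has no Laver function. Under GCH and linearity of the Mitchell order, on the other hand, the answer is affirmative.
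\end{abstract}

Laver \cite{Lav78} equipped every supercompact cardinal with one function from which any set can be read off by a suitable embedding. Hamkins \cite{Ham02} made the existence of such a function into a combinatorial principle, with a version for each large cardinal notion. This article concerns the version for a measurable cardinal $\kappa$. Say that $\ell:\kappa\to V_\kappa$ \emph{anticipates} $x$ if $j_W(\ell)(\kappa)=x$ for some normal measure $W$ on $\kappa$, where $j_W$ is the ultrapower embedding. The \emph{Laver diamond} $\LD$ says that some $\ell$, called a \emph{Laver function}, anticipates every element of $H(\kappa^+)$. Allowing arbitrary embeddings with critical point $\kappa$ changes nothing, since the induced normal measure gives the same value whenever that value lies in $H(\kappa^+)$.

Different values require different measures, so $\LD$ fails if $\kappa$ has fewer than $2^\kappa$ normal measures. As far as I know, every published failure of $\LD$ at a measurable cardinal comes from this count. A function $f$ anticipating all ordinals below $2^\kappa$ removes the obstacle, and it suggests a Laver function: let $\ell(\alpha)$ be the $f(\alpha)$th element of $H(\alpha^+)$. Hamkins showed that this works given a sufficiently absolute well-ordering of the universe. He asked whether anticipating the ordinals below $2^\kappa$ implies $\LD$ outright \cite[Section 3]{Ham02}. It does not.

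\begin{main}
If $V=L[U]$, where $U$ is a normal measure on $\kappa$, then there is a forcing extension in which $2^\kappa=\kappa^+$ and the following hold.
\begin{enumerate}
\item There is $f:\kappa\to\kappa$ such that $W\mapsto j_W(f)(\kappa)$ is a bijection from the normal measures on $\kappa$ onto $\kappa^+$. In particular, $f$ anticipates every ordinal below $2^\kappa$.
\item Every function $\ell:\kappa\to V_\kappa$ fails to anticipate some subset of $\kappa$. So $\LD$ fails.
\end{enumerate}
\end{main}

This situation is therefore equiconsistent with a measurable cardinal. For the large cardinals from weakly compact to strongly unfoldable, D\v zamonja and Hamkins \cite{DH06} separated the two kinds of anticipation by forcing $\Diamond_\kappa$ to fail on the regular cardinals, continuing work of Woodin and Hauser \cite{Hau92}. That route is closed at a measurable cardinal, where diamond on the regulars always holds. Nor is the number of measures alone the issue: Apter, Cummings and Hamkins \cite{ACH07} obtained a Laver function together with exactly $\kappa^+$ normal measures. Habi\v c \cite{Hab19} separates stronger forms of the Laver diamond, again by counting measures.

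The proof arranges that each ultrapower sees the subsets of $\kappa$ through its own copy of a generic object, displaced so that the ultrapower cannot recover the original. To keep out unwanted measures I use the method of Friedman and Magidor \cite{FM09}, which combines a nonstationary support iteration, a product forcing with fusion, and a club that codes itself by destroying stationary sets; see \cite{BNU17,Kap25} for later developments. The idea of rearranging a generic object after inspecting a guess comes from \cite{Hau92,DH06}, where the embeddings have domains of size $\kappa$. The new step is to do this for all normal measures of the universe at once (Lemma \ref{hiding} and Section \ref{failure}).

Let me be plain about the scope of the result. It settles one question of \cite{Ham02}. It says nothing about the larger problem with which that paper ends, the relation of the Laver diamond to $\Diamond_\kappa$ at weakly compact cardinals, and my function $f$ anticipates no ordinals beyond $2^\kappa$.

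Throughout, $q\le p$ means that $q$ is stronger, $E$ is the class of ordinals of cofinality $\omega$, and $\oplus$ is symmetric difference. For a set $X$ of pairs, its $\eta$th \emph{row} is $X_\eta=\{\beta:(\eta,\beta)\in X\}$. A forcing is \emph{${\le}\kappa$-distributive} if the intersection of $\kappa$ many dense open sets is always dense.

\section{When the ordinals suffice}

I begin with the positive case, which shows what a counterexample must avoid. The argument is simple and may well be folklore. It applies in Mitchell's canonical models for sequences of measures \cite{Mit74}.

\begin{theorem}\label{linear}
Assume GCH, and suppose that the Mitchell order linearly orders the normal measures on $\kappa$. Then the following are equivalent.
\begin{enumerate}
\item $\LD$.
\item Some function anticipates every ordinal below $\kappa^+$.
\item There are at least $\kappa^+$ normal measures on $\kappa$.
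\end{enumerate}
\end{theorem}

\begin{proof}
Only the implication from 3 to 1 needs an argument. Let $U_\nu$ be the $\nu$th normal measure. The ultrapower by $U_\nu$ has exactly the normal measures $U_\mu$ for $\mu<\nu$, in the same order. Fix a function $x$ assigning to each infinite cardinal $\beta<\kappa$ an enumeration of $H(\beta^+)$ in order type $\beta^+$.

Suppose that the Mitchell order at $\alpha<\kappa$ is linear of length $1+\mu$, where $\mu<\alpha^+$, and has least element $D$. Let $\ell(\alpha)$ be the $\mu$th entry of $j_D(x\res\alpha)(\alpha)$. Elsewhere let $\ell(\alpha)=\emptyset$. The enumeration $j_{U_0}(x)(\kappa)$ of $H(\kappa^+)$ depends only on $U_0$ and the functions from $\kappa$ to $V_\kappa$. So the ultrapower by $U_{1+\mu}$ computes it correctly, and $j_{U_{1+\mu}}(\ell)(\kappa)$ is its $\mu$th entry for every $\mu<\kappa^+$.
\end{proof}

In such a model only $U_0$ concentrates on the non-measurable cardinals. So $\LD$ can hold although no Laver function is supported on those cardinals, which answers the measurable half of another question of \cite{Ham02}.

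\section{Forcing notions with few lifts}

For the rest of the article, $V=L[U]$ and $j:V\to M$ is the ultrapower by $U$. Thus GCH holds, $M^\kappa\of M$ and $|j(\kappa)|=\kappa^+$. I shall use one consequence of Kunen's uniqueness theorem for $L[U]$ (see \cite{Kun70} or \cite[Section 20]{Kan97}): \emph{if $W$ is a normal measure on $\kappa$ in a forcing extension of $V$, then $W\cap V=U$.}

Let $\Delta=\{\delta<\kappa^+:\cf\delta=\kappa\}$. The coding needs many stationary subsets of $\Delta$, listed inside $M$ but stationary in $V$. They are provided by Sierpi\'nski's argument for his onto mapping principle (see \cite{IR}).

\begin{lemma}
There is a function $v:\Delta\to\kappa^+\times\kappa^+\times2$ in $M$, all of whose fibres are stationary in $V$.
\end{lemma}

\begin{proof}
In $M$, enumerate the functions from $\kappa$ to $\kappa^+\times\kappa^+\times2$ as $\seq{y_\zeta:\zeta<\kappa^+}$, and choose bijections $b_\delta:\kappa\to\delta$ for $\delta\in\Delta$. The enumeration includes all such functions of $V$. For $n<\kappa$ let $v_n(\delta)=y_{b_\delta(n)}(n)$. Suppose that each $v_n$ has a nonstationary fibre, say over $y(n)$. Then $y=y_\zeta$ for some $\zeta$, and some $\delta\in\Delta$ above $\zeta$ avoids all $\kappa$ of these fibres. But $v_n(\delta)=y(n)$ when $b_\delta(n)=\zeta$, a contradiction. So some $v_n$ is as required.
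\end{proof}

Write $T(\xi,i,b)$ for the fibre of $v$ over $(\xi,i,b)$. Fix a sequence $\seq{v_\alpha:\alpha<\kappa}$ representing $v$ in the ultrapower, where for inaccessible $\alpha$ the function $v_\alpha$ maps $\{\delta<\alpha^+:\cf\delta=\alpha\}$ into $\alpha^+\times\alpha^+\times2$. Put $v_\kappa=v$.

I can now define the forcing notions. Let $\alpha\le\kappa$, and work in an extension of $V$ in which $\alpha$ is inaccessible and $\alpha^+$ is preserved.

The first is a product of Silver forcings. Conditions in $\Sigma_\alpha$ are partial functions $s$ from $\alpha^+\times(E\cap\alpha)$ to $2$, of size at most $\alpha$, such that every row of $\dom s$ is nonstationary in $\alpha$. They are ordered by reverse inclusion, and $\Sigma_\alpha$ is ${<}\alpha$-closed. I identify a generic filter with the set $S\of\alpha^+\times\alpha$ of pairs receiving the value $1$, and I say that the conditions in the filter \emph{agree with} $S$. By density, the rows of $S$ are pairwise distinct. For $z\of\alpha^+\times(E\cap\alpha)$, let $s\oplus z$ be the result of flipping the values of $s$ on $z$. This defines an automorphism of $\Sigma_\alpha$.

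The second is the coding forcing, used after $\Sigma_\alpha$. For $S\of\alpha^+\times\alpha$ and $c\of\alpha^+$, define $w_{S,c}:\alpha^+\to2$ as follows. Let $w_{S,c}(2\nu)=1$ just when $\nu$ is the G\"odel code of a pair in $S$, and $w_{S,c}(2\nu+1)=1$ just when $\nu\in c$. Thus $w_{S,c}$ determines both $S$ and $c$. For $\xi<\alpha^+$, the conditions in $C_\alpha(\xi,S)$ are the closed bounded sets $c\of\alpha^+$ such that
\[
\text{if $\delta\in c$, $\ v_\alpha(\delta)=(\xi,i,b)$ and $i<\delta$, then $b=w_{S,c}(i)$.}\tag{$*$}
\]
They are ordered by end-extension, which does not alter $w_{S,c}(i)$ for $i\le\max c$. An ordinal of cofinality less than $\alpha$ is never constrained by $(*)$. So the forcing is ${<}\alpha$-closed, and it adds a club in $\alpha^+$ satisfying $(*)$.

The third is the preparation $\PP$, an iteration of length $\kappa$ with nonstationary support. The domain of a condition is a set of inaccessible cardinals that is nonstationary in every inaccessible $\lambda\le\kappa$. If $\alpha<\kappa$ is still inaccessible and $\alpha^+$ is preserved when stage $\alpha$ is reached, then that stage generically chooses an ordinal $\xi<\alpha^+$, adds $S$ by $\Sigma_\alpha$, and then forces with $C_\alpha(\xi,S)$. All other stages are trivial. Let $f(\alpha)$ be the ordinal $\xi$ chosen at stage $\alpha$, or $0$ if the stage is trivial. This is the function of the Main Theorem.

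Stage $\alpha$ is ${<}\alpha$-closed. As usual, $\PP_{\alpha+1}$ has size less than the least inaccessible $\alpha'>\alpha$, the rest of the iteration is forced to be ${<}\alpha'$-closed, and we may take $\PP\of H(\kappa^+)$.

Call $N\prec H(\chi)$ \emph{suitable}, where $\chi$ is large, if $|N|=\kappa$, $\kappa\of N$, $N^{<\kappa}\of N$ and $N$ contains the objects under discussion. When $\kappa^{<\kappa}=\kappa$, every stationary subset of $\Delta$ contains $N\cap\kappa^+$ for some suitable $N$. A forcing is \emph{$\kappa$-proper} if every condition in a suitable $N$ has an $N$-generic extension. Such forcing preserves $\kappa^+$ and the stationarity of subsets of $\Delta$. Below an $N$-generic condition, a $\kappa$-sequence of ordinals named in $N$ is computed from the generic filter and the part of the forcing relation lying in $N$, a set of size $\kappa$. Consequently, $\kappa$-proper forcing of size $\kappa^+$ preserves $2^\kappa=\kappa^+$. For the same reason, if the forcing lies in an inner model closed under $\kappa$-sequences, then this closure persists between the two extensions.

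Say that $q\in\PP$ \emph{reduces} a dense open set $D$ \emph{at} $\alpha$ if the conditions $r\in\PP_{\alpha+1}$ with $r\cat q\res(\alpha,\kappa)\in D$ are dense below $q\res(\alpha+1)$. This property passes to stronger conditions. The next lemma is the fusion lemma of \cite{FM09}.

\begin{lemma}\label{iteration}
For any $p\in\PP$ and dense open sets $\seq{D_\alpha:\alpha<\kappa}$, there is $q\le p$ that reduces $D_\alpha$ at $\alpha$ for a club of $\alpha$. Moreover, $\PP$ is $\kappa$-proper and preserves the inaccessibility of $\kappa$.
\end{lemma}

\begin{proof}
First, any $q$ has an extension that agrees with $q$ through $\alpha$ and reduces a given $D$ at $\alpha$. To find it, run through the conditions $r\le q\res(\alpha+1)$, building a decreasing sequence of tails. At the step for $r$, choose $r'\cat u\in D$ below $r$ followed by the current tail. The new tail consists of names equal to those of $u$ if $r'$ is generic, and to those of the current tail otherwise. There are fewer than $\alpha'$ steps, so lower bounds exist.

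Now build decreasing conditions $q_i$, starting from $q_0=p$, together with clubs $B_i\of\kappa$ disjoint from $\dom q_i$ and an increasing continuous sequence of ordinals $\alpha_i$. For non-limit $i$, choose $\alpha_i\in\bigcap_{n\le i}B_n$. Let $q_{i+1}$ agree with $q_i$ through $\alpha_i$ and reduce $D_{\alpha_i}$ at $\alpha_i$.

For limit $i\le\kappa$, let $\dom q_i$ be the union of the earlier domains. It omits $\alpha_i=\sup_{n<i}\alpha_n$, which is either $\kappa$ or a member of every earlier $B_n$. Below $\alpha_i$ let $q_i$ take the eventual values, and above $\alpha_i$ take coordinatewise lower bounds. The domain avoids the club $\{\alpha_n:n<i\}$ of $\alpha_i$. Below a smaller inaccessible it agrees with an earlier domain, and in a larger inaccessible $\lambda$ it is a union of fewer than $\lambda$ nonstationary sets. So $q_i$ is a condition, and $q=q_\kappa$ is as desired.

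At step $i$ we could have treated any dense open set. If $p\in N$ with $N$ suitable, treat the $i$th dense open set of $N$, making each choice in $N$. Since $\PP_{\alpha_i+1}\of N$, the resulting $q$ is $N$-generic. Treating instead the sets that decide the values of a function from some $\gamma<\kappa$ to $\kappa$ shows that the function is bounded. Finally, subsets of $\gamma$ are added only by $\PP_{\gamma+1}$.
\end{proof}

Let $G\of\PP$ be $V$-generic. In $V[G]$ write $\Sigma$ for $\Sigma_\kappa$, and write $C(\xi,S)$ for $C_\kappa(\xi,S)$. For $a\of\kappa^+$ of size less than $\kappa$ and for $\beta<\kappa$, let $s'\le_{a,\beta}s$ mean that $s'\le s$ and $\dom s'\setminus\dom s$ is disjoint from $a\times\beta$.

A \emph{fusion sequence} is a sequence $\seq{s_i,a_i:i<\kappa}$, increasing and continuous under inclusion in both coordinates, such that $s_{i+1}\le_{a_i,i+1}s_i$ and every nonempty row of every $\dom s_i$ has its index in some $a_n$. Its union $t=\bigcup_is_i$ is a condition. Indeed, suppose that $\eta\in a_n$ and $\gamma\in E$ is above $n$. If $(\eta,\gamma)\in\dom t$, then $(\eta,\gamma)\in\dom s_\gamma$, and so $(\eta,\gamma)\in\dom s_i$ for some $i<\gamma$. Above $n$, therefore, the $\eta$th row of $\dom t$ lies in a diagonal union of nonstationary sets.

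\begin{lemma}\label{silver}
The following hold in $V[G]$, for any $s\in\Sigma$ and any $a$, $\beta$ as above.
\begin{enumerate}
\item Given dense open sets $\seq{D_i:i<\kappa}$, there are $t\le_{a,\beta}s$ and an increasing continuous sequence $\seq{a_i:i<\kappa}$, with $i\of a_i\of\kappa^+$ and $|a_i|<\kappa$, such that $t\cup\sigma\in D_i$ whenever $i\ge\beta$ and $\sigma:a_i\times(E\cap(i+1))\to2$ is compatible with $t$.
\item Given $\kappa$ many names for elements of $V[G]$, there are $t\le_{a,\beta}s$ and a set $B$ of size $\kappa$ such that $t$ forces all their values into $B$.
\item $\Sigma$ is $\kappa$-proper.
\end{enumerate}
\end{lemma}

\begin{proof}
Build a fusion sequence with $a_0=a$ and with $s_i=s$ for $i\le\beta$, enlarging the $a_i$ by bookkeeping. At a step $i\ge\beta$, let $R=a_i\times(E\cap(i+1))$. Starting from $u=s_i$, run through the fewer than $\kappa$ functions $\sigma:R\to2$ compatible with $s_i$. For each, choose $u'\in D_i$ below $u\cup\sigma$, and add to $u$ the part of $u'$ outside $R$. Take unions at limits, and let $s_{i+1}$ be the result. The union $t$ of the fusion sequence satisfies 1.

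Every extension of $t$ is compatible with some such $\sigma$. So 2 follows by letting $D_i$ decide the first $i$ names. For 3, let $D_i$ be the intersection of the first $i$ dense open sets of a suitable $N$ containing $s$, and make each choice in $N$. The conditions $s_{i+1}\cup\sigma\in D_i\cap N$ then show that $t$ is $N$-generic.
\end{proof}

Let $S$ be $V[G]$-generic for $\Sigma$. In $V[G][S]$ the cardinal $\kappa$ is inaccessible, $2^\kappa=\kappa^+$, and all the sets $T(\xi,i,b)$ are still stationary.

\begin{lemma}\label{coding}
In $V[G][S]$, suppose that $S^\xi\of\kappa^+\times\kappa$ and $m_\xi\in C(\xi,S^\xi)$ for each $\xi<\kappa^+$. Let $\CC$ be the product, with supports of size at most $\kappa$, of the forcings $C(\xi,S^\xi)$ below $m_\xi$. Then $\CC$, and hence each factor, is ${\le}\kappa$-distributive. If $\CC$ adds the clubs $c_\xi$, then each set $T(\xi,i,w_{S^\xi,c_\xi}(i))$ is stationary in the extension.
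\end{lemma}

\begin{proof}
Fix $\xi$, $i$, a condition $p$, a name for a club in $\kappa^+$, and $\kappa$ many dense open sets. We may assume that $\max p(\xi)>i$, so that $p$ decides $w_{S^\xi,c_\xi}(i)$ to be some $b$. Take a suitable $N$ containing these objects, with $\delta=N\cap\kappa^+\in T(\xi,i,b)$.

Since $\CC$ and $N$ are closed under sequences of length less than $\kappa$, there is a decreasing $\kappa$-sequence of conditions in $N$, below $p$, meeting every dense open set of $N$. On each coordinate below $\delta$ take the union, and put $\delta$ on top. Requirement $(*)$ for $\delta$ applies only on coordinate $\xi$, where it holds by the choice of $b$. So we obtain a condition. It lies in the given dense sets and forces $\delta$ into the given club.
\end{proof}

\section{Hiding the generic rows}

Let $\QQ\in M[G]$ be the stage $\kappa$ forcing of $j(\PP)$. Since $M[G]$ is closed under $\kappa$-sequences in $V[G]$, and remains so after forcing with $\Sigma$, it computes $\Sigma$ and the coding forcings correctly. Thus $\QQ$ chooses some $\xi<\kappa^+$, adds a set $R$ by $\Sigma$, and adds a club $c$ by $C(\xi,R)$. If $R*c$ is $V[G]$-generic, then $h=(\xi,R,c)$ determines an $M[G]$-generic filter on $\QQ$. Write $\tau^h$ for the resulting value of a $\QQ$-name $\tau\in M[G]$.

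A \emph{term} is a pair $(\tau,e)$, where $\tau\in M[G]$ is a $\QQ$-name of rank less than $j(\kappa)$ and $e:\kappa\to\kappa^+$ is an injection in $V[G]$. For $X\of\kappa^+\times\kappa$, let
\[
X[e]=\{(\gamma,\beta):(e(\gamma),\beta)\in X\},\qquad \val(\tau,e;h,X)=\tau^h(X[e]).
\]
The value is taken to be $\emptyset$ unless $\tau^h$ is a function sending $X[e]$ to a subset of $\kappa$. Lemma \ref{evaluation} will show that terms describe all the guesses that can be made in the final model.

There are only $\kappa^+$ terms, because $|j(\kappa)|=2^\kappa=\kappa^+$. Enumerate them in $V[G]$ as $\seq{(\tau_n,e_n):n<\kappa^+}$, and say that $n$ \emph{precedes} $\eta$ if $n<\eta$ and $\ran e_n\of\eta$.

The $\xi$th ultrapower will use a translate $S\oplus z$ of $S$ as its stage $\kappa$ generic. The following lemma chooses the translate so that no row up to $\xi$ is guessed by a term preceding it.

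\begin{lemma}\label{hiding}
For every $\xi<\kappa^+$ there are a set $z\of(\xi+1)\times(E\cap\kappa)$ in $V[G]$ and a condition $m\in C(\xi,S\oplus z)$ that forces over $V[G][S]$ that
\[
\val(\tau_n,e_n;(\xi,S\oplus z,\dot c),S)\ne S_\eta
\]
whenever $\eta\le\xi$ and $n$ precedes $\eta$. Here $\dot c$ names the generic club.
\end{lemma}

\begin{proof}
Work in $V[G]$ and fix $t\in\Sigma$, with a view to a density argument. Let $\dot R$ be the canonical name for the $\Sigma$-generic set; it will eventually be interpreted as $S\oplus z$. For a given $z$, let $\dot y^z_n$ be the $\Sigma*C(\xi,\dot R)$-name for
\[
\val(\tau_n,e_n;(\xi,\dot R,\dot c),\dot R\oplus z).
\]
If $n$ precedes $\zeta$, then this value depends on $z$ only through $z\cap(\zeta\times\kappa)$.

An \emph{approximation of length} $\eta\le\xi+1$ is a tuple $(z,s,\dot m,\delta)$ such that:
\begin{itemize}
\item $z\of\eta\times(E\cap\kappa)$ is disjoint from $\dom t$;
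\item $s\le t$ and $\delta<\kappa^+$, and $s$ forces that $\dot m\in C(\xi,\dot R)$ has maximum $\delta$;
\item $(s,\dot m)$ forces $\dot y^z_n\ne\dot R_\zeta\oplus z_\zeta$ whenever $\zeta<\eta$ and $n$ precedes $\zeta$.
\end{itemize}
An approximation $(z',s',\dot m',\delta')$ of length $\eta'\ge\eta$ is an \emph{$(a,\beta)$-extension} of this one if $z'\cap(\eta\times\kappa)=z$, $s'\le_{a,\beta}s$, $\delta'>\delta$ and $s'$ forces $\dot m'\le\dot m$.

We can always make $\delta$ as large as we please, without changing $z$ or $s$, by putting a successor ordinal on top of $\dot m$. Also, a chain of approximations of limit length less than $\kappa$ has a \emph{limit}. To form it, take the unions of the $z$'s and of the $s$'s, let $\delta'$ be the supremum of the $\delta$'s, and let $\dot m'$ name the union of the $\dot m$'s together with $\delta'$. This satisfies $(*)$ because $\cf\delta'<\kappa$. The limit of a chain of $(a,\beta)$-extensions is again an $(a,\beta)$-extension.

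\begin{claim}
If $\eta\le\eta'\le\xi+1$, then for all $a$ and $\beta$, every approximation of length $\eta$ has an $(a,\beta)$-extension of length $\eta'$.
\end{claim}

I prove the claim by induction on $\eta'$. Let $(z,s,\dot m,\delta)$ be given. We may assume that $\eta<\eta'$.

Suppose first that $\eta'$ is a successor. By induction, we may assume that $\eta'=\eta+1$. At most $\kappa$ many $n$ precede $\eta$, and $C(\xi,\dot R)$ is forced to be ${\le}\kappa$-distributive by Lemma \ref{coding}. So there are $\Sigma$-names $\dot m_1$ and $\dot x_n$ such that $s$ forces $\dot m_1\le\dot m$, and $(s,\dot m_1)$ forces $\dot y^z_n=\dot x_n$ for every $n$ preceding $\eta$. By Lemma \ref{silver}(2), there are $s'\le_{a,\beta}s$ and a set $B$ of size $\kappa$ such that $s'$ forces
\[
\max\dot m_1\in B,\qquad\text{and}\qquad \dot x_n\oplus\dot R_\eta\in B\ \text{ if }\ \dot x_n\oplus\dot R_\eta\in V[G].
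\]
The $\eta$th row of $\dom t$ is nonstationary, so $\kappa^+$ many subsets of $E\cap\kappa$ are disjoint from it. Choose one outside $B$, and add it to $z$ as the $\eta$th row to form $z'$. Then $s'$ forces $\dot x_n\ne\dot R_\eta\oplus z'_\eta$. Let $\delta'<\kappa^+$ be a successor ordinal above $\delta$ and above every ordinal in $B\cap\kappa^+$, and let $\dot m'$ name $\dot m_1\cup\{\delta'\}$. The new row does not affect the values $\dot y_n^z$ for $n$ preceding $\eta$, so this is the required extension.

If $\eta'$ is a limit of cofinality less than $\kappa$, apply the induction hypothesis along a cofinal sequence and take limits.

Suppose finally that $\cf\eta'=\kappa$. Take a suitable $N$ containing all the data, with $\delta'=N\cap\kappa^+\in T(\xi+1,0,0)$. Let $a_i$ consist of $a$ and the first $i$ terms of an enumeration of $\delta'$ in order type $\kappa$. Starting from the given approximation, build a chain $(z^i,s_i,\dot m_i,\delta_i)$ for $i<\kappa$ of approximations in $N$. Arrange that the lengths are less than $\eta'$ and cofinal in it, and that the $\delta_i$ are cofinal in $\delta'$. At step $i+1$ take an $(a_i,\max(\beta,i+1))$-extension, which exists in $N$ by the induction hypothesis and elementarity. At limit steps take the limit, which is in $N$ because $N^{<\kappa}\of N$.

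Conditions in $N$ use only rows below $\delta'$, so $\seq{s_i,a_i:i<\kappa}$ is a fusion sequence. Hence $s'=\bigcup_i s_i$ is a condition, and $s'\le_{a,\beta}s$. Let $z'=\bigcup_iz^i$, and let $\dot m'$ name $\bigcup_i\dot m_i\cup\{\delta'\}$. This satisfies $(*)$, since the first coordinate of $v(\delta')$ is not $\xi$. The claim is proved.

Starting from $z=\emptyset$, $s=t$ and the coding condition $\{0\}$, we now obtain an approximation $(z,s,\dot m,\delta)$ of length $\xi+1$. Since $z$ is disjoint from $\dom t$, we have $s\oplus z\le t$. As $t$ was arbitrary, some condition $s\oplus z$ arising in this way agrees with $S$. Then $R=S\oplus z$ is $V[G]$-generic, $s$ agrees with $R$, and $R\oplus z=S$. So $z$ and $m=\dot m^R$ are as required.
\end{proof}

In $V[G][S]$, choose $z^\xi$ and $m_\xi$ as in the lemma for each $\xi<\kappa^+$, and let $S^\xi=S\oplus z^\xi$. Each $S^\xi$ is $V[G]$-generic for $\Sigma$, and $V[G][S^\xi]=V[G][S]$. Force with the corresponding product $\CC$ of Lemma \ref{coding}, adding clubs $c_\xi$ that end-extend the $m_\xi$. The model for the Main Theorem is
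\[
V^*=V[G][S][\seq{c_\xi:\xi<\kappa^+}].
\]
It has the same $\kappa$-sequences as $V[G][S]$, and so it satisfies $2^\kappa=\kappa^+$. Put $h_\xi=(\xi,S^\xi,c_\xi)$.

\section{The normal measures of the extension}

I shall show that the normal measures of $V^*$ correspond exactly to the objects $h_\xi$.

\begin{lemma}\label{existence}
For each $\xi<\kappa^+$ there is a normal measure $W$ on $\kappa$ in $V^*$ with $j_W(f)(\kappa)=\xi$.
\end{lemma}

\begin{proof}
I lift $j$ through the three forcings in turn, working in $V^*$. At each step, every element of the target has the form $j(g)(\kappa)$ for some $g$ in the domain.

If $p\in G$, then $j(p)\res\kappa=p$, and $\kappa\notin\dom j(p)$ because $\dom p$ is nonstationary. So the conditions $r\cat j(p)\res(\kappa,j(\kappa))$, for $r\in G*h_\xi$ and $p\in G$, generate a filter $H\of j(\PP)$ containing $j[G]$. Let $D=j(\seq{D_\alpha:\alpha<\kappa})(\kappa)$ be dense open, where each $D_\alpha$ is dense open in $\PP$. By Lemma \ref{iteration}, some $q\in G$ reduces $D_\alpha$ at $\alpha$ on a club. Then $j(q)$ reduces $D$ at $\kappa$. Since $G*h_\xi$ is $M$-generic, $H$ meets $D$. Thus $j$ lifts to $j:V[G]\to M[H]$, with $j(f)(\kappa)=\xi$.

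For $a\of\kappa^+$ of size at most $\kappa$ in $V[G]$, let $\sigma_a:j[a]\times(E\cap\kappa)\to2$ send $(j(\eta),\beta)$ to $1$ just when $\beta\in S_\eta$. This function belongs to $M[G][S^\xi]$, which is closed under $\kappa$-sequences in $V[G][S]$. The sets $j(t)\cup\sigma_a$, for $t$ agreeing with $S$, form a directed family of conditions in $j(\Sigma)$. Let $D=j(\seq{D_i:i<\kappa})(\kappa)$ be dense open, where each $D_i$ is dense open in $\Sigma$. Take $t$ agreeing with $S$ and $\seq{a_i:i<\kappa}$ as in Lemma \ref{silver}(1), with $\beta=0$, and let $a=\bigcup_ia_i$. By continuity, $j(\seq{a_i:i<\kappa})(\kappa)=j[a]$. Also $\kappa\notin j(E)$. So $j(t)\cup\sigma_a\in D$ by elementarity. The family therefore generates an $M[H]$-generic filter, and $j$ lifts to $V[G][S]$.

Finally, the image of the generic filter on $\CC$ generates a generic filter on $j(\CC)$. Indeed, a dense open set $j(\seq{D_i:i<\kappa})(\kappa)$ contains $j(p)$ for every $p\in\bigcap_iD_i$, and this intersection is dense by Lemma \ref{coding}. So $j$ lifts to $V^*$, and the induced normal measure is as required.
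\end{proof}

Now let $W$ be any normal measure on $\kappa$ in $V^*$, and let $M_W$ be the inner model into which $j_W$ maps $V$. By Kunen's theorem, $W\cap V=U$. So there is an elementary embedding $k:M\to M_W$ given by
\[
k(j(g)(\kappa))=j_W(g)(\kappa)\qquad(g\in V).
\]
It fixes every ordinal up to and including $\kappa$, and hence every element of $H(\kappa^+)^M$. It also fixes $\kappa^+$, since $\kappa^+$ is still the successor of $\kappa$ in $V^*$. In particular, $k(v)=v$.

\begin{lemma}\label{rigidity}
The stage $\kappa$ part of $j_W(G)$ is $h_\xi$, where $\xi=j_W(f)(\kappa)<\kappa^+$. Moreover, $k$ lifts to an elementary embedding
\[
k:M[G][h_\xi]\to M_W[j_W(G)\res(\kappa+1)].
\]
\end{lemma}

\begin{proof}
For $p\in G$ we have $k(p)=p=j_W(p)\res\kappa$. So $k$ lifts to an embedding $M[G]\to M_W[j_W(G)\res\kappa]$, and stage $\kappa$ of $j_W(\PP)$ is $k(\QQ)$. The generic object there consists of the ordinal $\xi<\kappa^+$, a set $S'\of\kappa^+\times\kappa$, and a club $c'\of\kappa^+$ satisfying $(*)$ for $\xi$, $S'$ and $k(v)=v$.

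For each $i$, then, $c'$ is disjoint from $T(\xi,i,1-w_{S',c'}(i))$ above $i$, and so that set is nonstationary in $V^*$. But $T(\xi,i,w_{S^\xi,c_\xi}(i))$ is stationary there, by Lemma \ref{coding}. Hence $w_{S',c'}=w_{S^\xi,c_\xi}$, which means that $S'=S^\xi$ and $c'=c_\xi$.

Conditions in $\Sigma$ and in $C(\xi,S^\xi)$ have hereditary size at most $\kappa$, so they are fixed by $k$ and its lifts. Thus $k$ maps the filters given by $S^\xi$ and $c_\xi$ into those given by $S'$ and $c'$, and it lifts through both steps.
\end{proof}

\begin{lemma}\label{evaluation}
Suppose that $\ell\in V^*$ is a function on $\kappa$ with $\ell(\alpha)\of\alpha$ for all $\alpha$. Then there is a term $(\tau,e)$ such that, for every normal measure $W$ on $\kappa$ in $V^*$,
\[
j_W(\ell)(\kappa)=\val(\tau,e;h_\xi,S),\qquad\text{where }\xi=j_W(f)(\kappa).
\]
\end{lemma}

\begin{proof}
By distributivity, $\ell\in V[G][S]$, and by the closure of $\Sigma$ each $\ell(\alpha)$ is in $V[G]$. Fix a name for $\ell$, and apply Lemma \ref{silver}(1), with $\beta=0$, to the dense sets deciding its values. This gives a condition $t$ agreeing with $S$ and a sequence $\seq{a_i:i<\kappa}$. In $V[G]$ fix a bijection $e:\kappa\to\bigcup_ia_i$, so that $e[\alpha]=a_\alpha$ for a club of $\alpha$.

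If $\alpha$ is in this club and $\alpha\notin E$, then $\ell(\alpha)$ is decided by $t$ together with the values of the generic on $a_\alpha\times(E\cap\alpha)$. So there is a sequence of functions $\Phi_\alpha:P(\alpha\times\alpha)\to P(\alpha)$ in $V[G]$ such that, for all these $\alpha$,
\[
\ell(\alpha)=\Phi_\alpha\bigl(S[e]\cap(\alpha\times\alpha)\bigr).
\]

By the closure of the tail of $\PP$, each $\Phi_\alpha$ belongs to $V[G\res(\alpha+1)]$. Fix a name for the sequence, and let $D_\alpha$ be the dense open set of conditions forcing $\dot\Phi_\alpha$ to equal some particular $\PP_{\alpha+1}$-name. Some $q\in G$ reduces $D_\alpha$ at $\alpha$ on a club. Mixing names over $\PP_{\alpha+1}$, we obtain a sequence $\seq{\varphi_\alpha:\alpha<\kappa}\in V$ of $\PP_{\alpha+1}$-names in $V_\kappa$ such that $\Phi_\alpha=\varphi_\alpha^{G\res(\alpha+1)}$ on that club. Let $\varphi=j(\seq{\varphi_\alpha:\alpha<\kappa})(\kappa)$. This is a $\PP*\QQ$-name in $M$. Evaluating it partially by $G$ gives a $\QQ$-name $\tau$, and $(\tau,e)$ is a term.

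Now fix $W$, with its $\xi$ and $k$. The measure $W$ contains every club and concentrates on regular cardinals, and $j_W(S[e])\cap(\kappa\times\kappa)=S[e]$. So, by Lemma \ref{rigidity},
\[
j_W(\ell)(\kappa)=k(\varphi)^{j_W(G)\res(\kappa+1)}(S[e])=k(\tau^{h_\xi})(S[e]).
\]
The set $S[e]$ belongs to $M[G][h_\xi]$, and $k$ fixes the subsets of $\kappa\times\kappa$ and of $\kappa$ in that model. The right-hand side is therefore $\tau^{h_\xi}(S[e])$.
\end{proof}

Given $A\of\kappa$, apply the lemma to the function whose value at $\alpha>0$ is $\{0\}$ if $\alpha\in A$ and $\emptyset$ otherwise. It follows that whether $A\in W$ depends only on $j_W(f)(\kappa)$. Together with Lemmas \ref{existence} and \ref{rigidity}, this shows that for each $\xi<\kappa^+$ there is exactly one normal measure $W_\xi$ with $j_{W_\xi}(f)(\kappa)=\xi$, and that there are no others. Statement 1 of the Main Theorem is proved.

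\section{Failure of the Laver diamond}\label{failure}

Statement 2 is a consequence of the following more precise fact. A row with a given index is hidden from the later measures by construction, and it can be chosen to escape the earlier ones.

\begin{theorem}\label{rows}
In $V^*$, for every $\ell:\kappa\to V_\kappa$ there is a club of $\eta<\kappa^+$ such that $\ell$ does not anticipate $S_\eta$.
\end{theorem}

\begin{proof}
Replacing $\ell(\alpha)$ by $\emptyset$ whenever it is not a subset of $\alpha$ loses no anticipated subset of $\kappa$. So we may assume that Lemma \ref{evaluation} applies. Let $(\tau_n,e_n)$ be the term it provides, and put
\[
y_\xi=j_{W_\xi}(\ell)(\kappa)=\val(\tau_n,e_n;h_\xi,S).
\]
The sets $y_\xi$ are all the sets that $\ell$ anticipates.

The rows of $S$ are distinct, so each $y_\xi$ equals at most one of them. Hence there is a club of $\eta<\kappa^+$ such that $n$ precedes $\eta$ and $y_\xi\ne S_\eta$ for every $\xi<\eta$. Fix such an $\eta$, and suppose that $\xi\ge\eta$. The club $c_\xi$ is $V[G][S]$-generic for $C(\xi,S^\xi)$ and end-extends $m_\xi$. So $y_\xi\ne S_\eta$ by Lemma \ref{hiding}. Thus no normal measure gives $\ell$ the value $S_\eta$.
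\end{proof}

This completes the proof of the Main Theorem. Intersecting clubs in Theorem \ref{rows} shows more: for any $\kappa$ many functions, some subset of $\kappa$ is anticipated by none of them. Together with Theorem \ref{linear}, the Main Theorem shows that the implication from anticipating ordinals to $\LD$ holds in the canonical models for sequences of measures but is not provable in ZFC, assuming that a measurable cardinal is consistent.

The proof of Lemma \ref{hiding} uses that each ultrapower has only $\kappa$ many rows to hide, and this ties the construction to a list of $\kappa^+$ measures. I close with two questions that lie beyond it.

\begin{question}
Can $\LD$ fail when $\kappa$ has $2^{2^\kappa}$ normal measures? Can it fail when $\kappa$ has Mitchell rank at least $2^\kappa$?
\end{question}

\begin{question}
Suppose that $f:\kappa\to\kappa$ is such that every ordinal whatsoever equals $j(f)(\kappa)$ for some embedding $j$ with critical point $\kappa$, not necessarily a normal ultrapower. Must $\LD$ hold?
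\end{question}

\end{document}
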